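\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\IZ{\mathbb{Z}}
\def\IC{\mathbb{C}}
\def\ID{\mathbb{D}}
\def\oC{\hat{\mathbb{C}}}
\def\tr{{\rm tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Groups generated by two parabolics: supergroup density from the open mapping theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to conjugacy, the subgroups of $PSL(2,\IC)$ generated by two noncommuting parabolics form a family $\Gamma_z$, $z\in\IC\setminus\{0\}$. Martin's supergroup density theorem says that near any parameter either all the groups are discrete, free and geometrically finite, or every member of the family occurs, up to conjugacy, as a subgroup of a nearby one. The original proof uses Julia sets of polynomial semigroups. We obtain the supergroups from two matrix identities and the open mapping theorem, and we show that the subgroup can be taken to have infinite index. The theory of Kleinian groups is quoted only for geometric finiteness in the first alternative.
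\end{abstract}

\section{Introduction.}

Let $F_2=\langle a,b\rangle$ be the free group of rank two. A homomorphism $\rho:F_2\to PSL(2,\IC)$ is called {\em parabolic} when $\rho(a)$ and $\rho(b)$ are parabolic, and it is then {\em irreducible} when their fixed points in $\oC$ differ. Moving these fixed points to $\infty$ and $0$ and rescaling brings the two generators to the form
\[
f=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
g_z=\begin{bmatrix}1&0\\z&1\end{bmatrix}
\]
with $z\neq0$. For every $z\in\IC$ we put $\Gamma_z=\langle f,g_z\rangle\subset PSL(2,\IC)$, and we call $\Gamma_z$ {\em free} if it is free on these two generators. Another common parameter is $\gamma=\tr[f,g_z]-2=z^2$. Since $\Gamma_{-z}=\Gamma_z$ and squaring is continuous and open, the main theorem reads the same in either parameter.

\subsection{Discrete points.}

The {\em Riley slice} ${\cal R}$ consists of those $z$ for which $\Gamma_z$ is discrete and free and the quotient of its ordinary set is a sphere with four punctures. It is an open set and its groups are geometrically finite; see Keen and Series \cite{KS} and Maskit and Swarup \cite{MS}. Ohshika and Miyachi \cite{OM} showed that ${\cal R}$ is the exterior of a Jordan curve and that $\overline{\cal R}$ is the set of all discrete and free points. The discrete groups which are not free were classified by Akiyoshi, Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}, following an announcement of Agol. We do not need this classification, and we use \cite{OM} only in a final remark, to express the result in terms of ${\cal R}$.

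\subsection{Nondiscrete points.}

Ree \cite{Ree} proved that the points which are not free are dense in various open sets, among them the unit disk $\ID$. Lyubich and Suvorov \cite{LS} observed that the set of free points is invariant under a large semigroup of polynomials. They deduced that the nonfree points and the nondiscrete points have the same closure, and they described this closure dynamically. Gilman \cite{Gil} used iterated squaring of the parameter to transfer relations and additional parabolics from one group to another.

The supergroup density theorem, Theorem \ref{main} below, is due to Martin \cite[Theorem 3]{M}. His proof passes to $\IZ_2$ extensions of the groups $\Gamma_z$ and forms a semigroup from the trace polynomials of \cite{GM,MM}. A criterion derived from the uniform perfectness of Julia sets \cite{HM2} shows that the Julia set of this semigroup contains a neighbourhood of $0$. The whole Julia set is then identified using Montel's theorem, the Shimizu--Leutbecher inequality and the isolation of the discrete points outside $\overline{\cal R}$. The supergroups come from the density of backward orbits in the Julia set \cite{HM1}.

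The point of this note is that the maps $u\mapsto u^2$ and $u\mapsto nu$ are enough. Their backward orbits consist of the vertices of explicit regular polygons, which are visibly dense in $\ID$, and a single matrix entry carries this density to the parameter in question. None of the tools listed in the last paragraph is then required.

The two maps are not new. Squaring is the step in Shimizu's lemma \cite{Sh}, integer rescaling is a standard way to produce nonfree points (see \cite{Gil}), and both $\gamma^2$ and $4\gamma^2$ appear in Table 1 of \cite{M}. Our Lemma \ref{roots} is an explicit case of the interplay between superattraction and expansion used in \cite{HM1,HM2} and in \cite[\S12]{MM}. The plan of moving the parameter close to $0$ by a word and then pulling back the target is Martin's. His results on Nielsen classes are a separate matter and are not considered here.

\section{Main result.}

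\begin{theorem}\label{main}
For each $z_0\in\IC$, one and only one of the following holds.
\begin{enumerate}
\item The group $\Gamma_z$ is discrete, free and geometrically finite for all $z$ in some neighbourhood of $z_0$.
\item For every $\zeta\neq0$, every neighbourhood of $z_0$ contains a point $w\neq0$ such that $\Gamma_w$ contains a conjugate of $\Gamma_\zeta$.
\end{enumerate}
\end{theorem}

For $W\in F_2$, let $W_z\in SL(2,\IC)$ be the matrix obtained by substituting $f$ for $a$ and $g_z$ for $b$. Let $c_W(z)$ be its lower left entry. This is a polynomial in $z$ with integer coefficients, and $c_W(0)=0$. We write
\[
\zeta\preceq z\quad\mbox{if $\Gamma_z$ contains a conjugate of $\Gamma_\zeta$.}
\]
This relation is transitive.

\subsection{Powers and conjugates.}

\begin{lemma}\label{moves}
If $c_W(z)\neq0$, then $n\,c_W(z)^{2^k}\preceq z$ for all integers $n,k\geq1$.
\end{lemma}
\noindent{\bf Proof.} Put $c=c_W(z)$ and let $t$ be the translation taking the finite point $W_z(\infty)$ to $0$. Then
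\[
tW_z=\begin{bmatrix}0&-1/c\\c&*\end{bmatrix},\qquad\mbox{so}\qquad
t\,(W_zf^{-1}W_z^{-1})\,t^{-1}=g_{c^2}.
\]
As $t$ commutes with $f$, this gives $c^2\preceq z$. The case $W=b$ says that $u^2\preceq u$ for every $u\neq0$. Also $nu\preceq u$, because $g_u^n=g_{nu}$. Hence
\[
nc^{2^k}\preceq c^{2^k}\preceq\cdots\preceq c^2\preceq z.
\]
\hfill$\Box$

\begin{lemma}\label{roots}
Let $\zeta\neq0$. Every nonempty open subset of $\ID$ contains a point $u$ with $nu^{2^k}=\zeta$ for some integers $n,k\geq1$.
\end{lemma}
\noindent{\bf Proof.} Fix $0<r<1$, and put $m=2^k$ and $n=\lceil|\zeta|r^{-m}\rceil$. For large $k$ we have $|\zeta|r^{-m}\geq1$, and so $r^m/2\leq|\zeta|/n\leq r^m$. The solutions of $nu^m=\zeta$ are then $m$ equally spaced points on a circle about $0$ whose radius lies between $2^{-1/m}r$ and $r$. As $k\to\infty$ they come arbitrarily close to every point of modulus $r$. \hfill$\Box$

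\subsection{The lower left entries.}

\begin{lemma}\label{degree}
If $W\notin\langle a\rangle$, then $c_W$ is not constant.
\end{lemma}
\noindent{\bf Proof.} Multiplication on either side by a power of $f$ does not change a lower left entry. We may therefore assume that $W=b^{n_1}a^{m_1}b^{n_2}\cdots a^{m_{\ell-1}}b^{n_\ell}$, with $\ell\geq1$ and all exponents nonzero. If $E=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$, then $g_z^n=I+nzE$ and $Ef^mE=mE$. Expanding the product gives
\begin{equation}\label{lead}
c_W(z)=(n_1\cdots n_\ell)(m_1\cdots m_{\ell-1})\,z^\ell+\mbox{terms of lower degree}.
\end{equation}
\hfill$\Box$

\medskip

The two alternatives of Theorem \ref{main} will be distinguished by the set
\[
B=\{z\in\IC:\ |c_W(z)|<1\mbox{ for some }W\notin\langle a\rangle\}.
\]
It contains $\ID$, since $c_b(z)=z$.

\begin{theorem}\label{core}
{\rm (i)} If $z\notin B$, then $\Gamma_z$ is discrete and free.

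{\rm (ii)} If an open set $V$ meets $B$ and $\zeta\neq0$, then $\zeta\preceq w$ for some nonzero $w\in V$.
\end{theorem}
\noindent{\bf Proof.} (i) For $W\neq1$, either $W_z=f^m$ with $m\neq0$, or $|c_W(z)|\geq1$. In both cases $W_z$ has an off-diagonal entry of modulus at least $1$. So the matrices of the nontrivial words are bounded away from $\pm I$.

(ii) Choose $W\notin\langle a\rangle$ so that $c_W(V)\cap\ID$ is nonempty. This set is open by Lemma \ref{degree} and the open mapping theorem. By Lemma \ref{roots} there are $w\in V$ and $n,k\geq1$ with
\[
n\,c_W(w)^{2^k}=\zeta.
\]
In particular $c_W(w)\neq0$, so $w\neq0$, and Lemma \ref{moves} gives $\zeta\preceq w$. \hfill$\Box$

\subsection{Completion of the proof.}

The alternatives exclude one another. Indeed $\tr(fg_z)=2+z$, so $\Gamma_{-2}$ has an element of order two, and no conjugate of it lies in a free group.

If every neighbourhood of $z_0$ meets $B$, then the second alternative holds by Theorem \ref{core}(ii). Otherwise some open disk $U$ about $z_0$ misses $B$, and by Theorem \ref{core}(i) the groups $\Gamma_z$, $z\in U$, are discrete and free.

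It remains to see that these groups are geometrically finite. In \cite{M} this is part of the quoted description of the Riley slice. The following three older results suffice.
\begin{itemize}
\item[(A)] (The $\lambda$-lemma \cite{MSS}.) Let $X\subset\oC$ be dense. Let $\phi_z:X\to\oC$, $z\in U$, be injections such that $z\mapsto\phi_z(\xi)$ is holomorphic for each $\xi\in X$, and such that one of them is the inclusion. Then every $\phi_z$ extends to a quasiconformal homeomorphism of $\oC$.
\item[(B)] (Sullivan \cite{S1}.) If a finitely generated discrete group has limit set $\oC$, then any quasiconformal homeomorphism conjugating it to a group of M\"obius transformations is itself M\"obius.
\item[(C)] (Maskit and Swarup \cite{MS}.) A torsion-free discrete group which is generated by two parabolics and whose limit set is not $\oC$ is geometrically finite.
\end{itemize}

By (C) we need only show that the limit set is not $\oC$, and the argument for this is Sullivan's \cite{S2}. Suppose that $\Gamma_x$ has limit set $\oC$ for some $x\in U$. Then the orbit $X=\Gamma_x(\infty)$ is dense. Since $U$ misses $B$, for $z\in U$ and $W,W'\in F_2$ we have
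\[
W_z(\infty)=W'_z(\infty)\iff c_{W^{-1}W'}(z)=0\iff W^{-1}W'\in\langle a\rangle.
\]
The last condition does not involve $z$. Hence $\phi_z(W_x(\infty))=W_z(\infty)$ defines injections of $X$ as in (A). They satisfy $\phi_z\circ W_x=W_z\circ\phi_z$ on $X$ for every $W$, and by continuity their extensions do so on $\oC$. By (B) each $\phi_z$ is M\"obius. Taking $W=ab$ and comparing squared traces, we get $(2+z)^2=(2+x)^2$ for all $z\in U$, which is absurd. Theorem \ref{main} is proved. \hfill$\Box$

\section{Subgroups of infinite index.}

The abstract of \cite{M} states that the conjugate of $\Gamma_\zeta$ is a proper subgroup, and a corollary there states that it has infinite index when $\Gamma_\zeta$ is the figure-eight knot group. Both follow by enlarging the target group first.

\begin{theorem}\label{index}
In Theorem \ref{core}(ii), and so in the second alternative of Theorem \ref{main}, the point $w$ and the conjugate of $\Gamma_\zeta$ can be chosen so that this conjugate has infinite index in $\Gamma_w$.
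\end{theorem}
\noindent{\bf Proof.} First choose an integer $p\geq2$ with $1/p\notin\IZ[\zeta,\zeta^{-1}]$. If $\zeta$ is transcendental, take $p=2$. If $\zeta$ is algebraic, choose a positive integer $N$ such that $N\zeta$ and $N/\zeta$ are algebraic integers, and take $p=N+1$. This works because every element of $\IZ[\zeta,\zeta^{-1}]$ becomes an algebraic integer on multiplication by some power of $N$, whereas $1/p$ does not.

Now $\Gamma_\zeta\subset\Gamma_{\zeta/p}$. If the index were finite, then $(fg_{\zeta/p})^\ell\in\Gamma_\zeta$ for some $\ell\geq1$, and so $c_{(ab)^\ell}(\zeta/p)\in\IZ[\zeta]$. By (\ref{lead}) the integer polynomial $c_{(ab)^\ell}$ is monic of degree $\ell$. Multiplying by $p^{\ell-1}$ gives $\zeta^\ell/p\in\IZ[\zeta]$, contrary to the choice of $p$. So the index is infinite, and we apply Theorem \ref{core}(ii) to $\zeta/p$. \hfill$\Box$

\medskip

We can now give the theorem in its form for representations. This form does not depend on (A), (B) or (C).

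\begin{corollary}
Let $\rho_*$ and $\rho_0$ be parabolic representations of $F_2$, with $\rho_*$ irreducible and $\rho_0(F_2)$ not discrete. Then $\rho_0$ is a limit of irreducible parabolic representations whose images each contain a conjugate of $\rho_*(F_2)$ with infinite index.
\end{corollary}
\noindent{\bf Proof.} The group $\rho_*(F_2)$ is conjugate to some $\Gamma_\zeta$ with $\zeta\neq0$. If $\rho_0$ is irreducible, we may assume that it sends $(a,b)$ to $(f,g_{z_0})$. Then $z_0\in B$ by Theorem \ref{core}(i), and Theorem \ref{index} applies to every open neighbourhood of $z_0$.

If $\rho_0$ is reducible, we may assume that $\rho_0(a)=f$ and that $\rho_0(b)$ is translation by some $\tau\neq0$. This translation is the limit as $w\to0$ of the parabolics $\left[\begin{smallmatrix}1+s&\tau\\w&1-s\end{smallmatrix}\right]$, where $s^2=-\tau w$. For $w\neq0$ such a parabolic is conjugate to $g_w$ by a translation, which commutes with $f$. Since $0\in B$, Theorem \ref{index} applies again. \hfill$\Box$

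\medskip

\noindent{\bf Remark.} The conjugation in Theorem \ref{main} is explicit in the abstract and the proof in \cite{M}, though not in the statement there, and it cannot be omitted. Suppose that $\Gamma_\zeta\subset\Gamma_w$ with $\zeta$ transcendental. Then $\zeta\in\IZ[w]$, so $w$ is transcendental and $\Gamma_w$ is free by Lemma \ref{degree}. As $g_\zeta$ commutes with the free generator $g_w$, it is a power of $g_w$. Thus $w=\zeta/n$ for an integer $n$, and these points accumulate only at $0$.

\medskip

\noindent{\bf Remark.} By the results recalled in \S1.1, the interior of the set of discrete and free points is ${\cal R}$. So the first alternative of Theorem \ref{main} holds exactly on ${\cal R}$. The second holds, with infinite index, at every point of $\IC\setminus{\cal R}=\overline{B}$, including the boundary of the Riley slice.

\end{document}
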